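\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\title[A short proof of the sharp $C^0$-fragmentation property]{A short proof of the sharp $C^0$-fragmentation property on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rk}[prop]{Remark}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\Vert #1\Vert_{C^0}}

\begin{document}

\begin{abstract}
Serraille proved that a $C^0$-small Hamiltonian diffeomorphism of a closed surface is a product of Hamiltonian diffeomorphisms supported in the disks of a given covering, with a Lipschitz bound on the $C^0$-norms of the factors. We give a short proof of this theorem. The diffeomorphism is first fragmented with no regard for the area, and all the fragments are then corrected at once by Moser's method. The corresponding theorem for the kernel of the mass-flow homomorphism follows by a limit process.
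\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{The $C^0$-fragmentation property on surfaces}

\subsubsection{The case of Hamiltonian diffeomorphisms}

To fragment a transformation of a manifold is to write it as a product of transformations with small supports. One speaks of $C^0$-fragmentation when the factors must also stay close to the identity. In this paper $(\Sigma,\omega)$ is a closed connected surface with an area form, $d$ is the distance of a Riemannian metric, and $\nm{\phi}=\max_x d(x,\phi(x))$. For an open set $U\subset\Sigma$, we write $\Ham(U)$ for the group of time-one maps of Hamiltonians with compact support in $U$.

A bound on the factors lets one carry results from the disk over to $\Sigma$. For instance, this is how Serraille shows that every $\phi\in\Ham(\Sigma)$ is the end of a Hamiltonian isotopy whose norm never exceeds a constant times $\nm{\phi}$ \cite[Corollary 1]{Ser}.

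Fragmentation goes back to Thurston and Banyaga \cite{Ban78} for diffeomorphisms, and was extended to measure-preserving homeomorphisms by Fathi \cite{Fathi}. For Hamiltonian diffeomorphisms that are only $C^0$-small, the number of factors was bounded by Le Roux \cite{LeRoux} on the disk and by Entov, Polterovich and Py \cite{EPP} on compact surfaces. Seyfaddini \cite{Sey} obtained a H\"older bound on the norms of the factors. Serraille \cite[Theorem 1]{Ser} then reached the Lipschitz bound, and our purpose is to give a short proof of his result.

\begin{thm}[Serraille]\label{thm:diffeo}
Let $W_1,\dots,W_m$ be open disks covering $\Sigma$. There are a constant $C>0$ and a $C^0$-neighborhood $\mathcal N$ of the identity in $\Ham(\Sigma)$ such that every $\phi\in\mathcal N$ can be written
$$\phi=\phi_1\circ\cdots\circ\phi_m,\qquad \phi_j\in\Ham(W_j),\qquad \nm{\phi_j}\le C\nm{\phi}.$$
\end{thm}

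We work with the partial products $\phi_1\circ\cdots\circ\phi_j$ rather than with the factors. Fix smoothly embedded closed disks $D_j\subset W_j$ whose interiors still cover $\Sigma$. For $A\subset \Sigma$, let $A^r$ be the set of points at distance at most $r$ from $A$.

\begin{dfn}
A sequence $(g_0,\dots,g_m)$ of maps, or of differential forms, on $\Sigma$ is \emph{$r$-adapted} if $g_j=g_{j-1}$ outside $D_j^r$ for $1\le j\le m$. An \emph{$r$-chain from $g_0$ to $g_m$} is an $r$-adapted sequence of homeomorphisms such that $\nm{g_j}\le r$ for all $j$.
\end{dfn}

Theorem \ref{thm:diffeo} rests on two lemmas. The first one ignores the area, and produces a chain of diffeomorphisms from $\Id$ to $\phi$.

\begin{lemma}[Extension lemma]\label{lem:ext}
Let $D\subset\Sigma$ be a smoothly embedded closed disk. There are $C,\eps_0>0$ such that, if $0<\eps\le\eps_0$ and $g$ is a diffeomorphism of $\Sigma$ with $\nm{g}\le\eps$, then there is a diffeomorphism $f$ of $\Sigma$ with $\nm{f}\le C\eps$ such that
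\begin{itemize}
\item[(a)] $f=g$ on $D$, and $f=\Id$ outside $D^{C\eps}$;
\item[(b)] $f(x)=x$ whenever $g=\Id$ on the ball $B(x,C\eps)$.
\end{itemize}
\end{lemma}

The second one restores the area.

\begin{lemma}[Area correction lemma]\label{lem:area}
There are $C,\eps_0>0$ such that, if $0<\eps\le\eps_0$ and there is an $\eps$-chain of diffeomorphisms from $\Id$ to $\phi\in\Ham(\Sigma)$, then there is a $C\eps$-chain of area-preserving diffeomorphisms from $\Id$ to $\phi$.
\end{lemma}

\begin{rk}
The proof in \cite{Ser} preserves the area at every stage. It uses area-preserving extension lemmas for annuli, disks and rectangles, which rest on the smooth extension lemma of \cite{EPP} and on a Moser-type estimate for thin strips. It also needs a triangulation, flux obstructions along the edges, and a final reordering of the factors. Correcting the whole chain at once removes the need for these. The main new ingredients are the forms \eqref{eq:nu} and the splitting \eqref{eq:split}. Beyond basic differential topology, we only quote the theorems of Schoenflies and Smale (Propositions \ref{prop:schoenflies} and \ref{prop:smale}).
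\end{rk}

\begin{rk}
Several ideas are borrowed. Extending a map first, and then correcting the area on small cells and globally, is the strategy of \cite{EPP,Sey,Ser}. Lemma \ref{lem:ext} is a variant of the smooth extension lemma of \cite{EPP}, which relies on Khanevsky's appendix to that paper. As there and in \cite[Section 6]{Ser}, we cut a collar into cells of size about $\eps$, but we do not have to straighten any curve. Changing an area form one chart at a time is Moser's original method \cite{Moser}, and cutting a Hamiltonian by a partition of unity is Banyaga's \cite{Ban78}. The integral computed in Step 2 of Section \ref{subsec:area} is the mass flow of Schwartzman and Fathi \cite{Sch,Fathi}.
\end{rk}

\subsubsection{The case of the kernel of the mass-flow homomorphism}

Let $\theta$ be the mass-flow homomorphism, defined on the identity component of the group of area-preserving homeomorphisms of $\Sigma$. We also recover \cite[Theorem 2]{Ser}.

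\begin{thm}[Serraille]\label{thm:homeo}
Let $W_1,\dots,W_m$ be open disks covering $\Sigma$. There are a constant $C>0$ and a $C^0$-neighborhood $\mathcal N$ of the identity in $\Ker(\theta)$ such that every $\phi\in\mathcal N$ can be written $\phi=\phi_1\circ\cdots\circ\phi_m$, where $\phi_j$ is an area-preserving homeomorphism with compact support in $W_j$ and $\nm{\phi_j}\le C\nm{\phi}$.
\end{thm}

\begin{rk}
In \cite{Ser} this is proved by redoing the smooth argument in the continuous setting. We deduce it from Theorem \ref{thm:diffeo} and the density of $\Ham(\Sigma)$ in $\Ker(\theta)$. The two-sided approximation we use is an explicit form of the category argument of Banach and Pettis \cite{Pettis}.
\end{rk}

\subsection{Organization of the paper}

Section \ref{sec:def} fixes the conventions. Section \ref{sec:homeo} derives Theorem \ref{thm:homeo} from Theorem \ref{thm:diffeo}, and Section \ref{sec:frag} derives Theorem \ref{thm:diffeo} from the two lemmas. These are proved, independently of each other, in Sections \ref{sec:area} and \ref{sec:ext}.

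\section{Some definitions and notations}\label{sec:def}

The letter $C$ stands for a constant that depends only on the surface, the disks and other choices made once and for all. It may change from line to line. The number $\eps>0$ is always assumed smaller than such a constant. In particular, a map of norm at most $C\eps$ is homotopic to the identity along short geodesics, so it has degree one. Balls are open, area forms are positive with respect to $\omega$, and $|\cdot|_\infty$ is the supremum norm of functions, forms and vector fields. We have $\nm{g^{-1}}=\nm{g}$ and $\nm{gh}\le\nm{g}+\nm{h}$.

\begin{lemma}\label{lem:chains}
\begin{itemize}
\item[(i)] The termwise product of an $r$-chain and an $r'$-chain is an $(r+r')$-chain.
\item[(ii)] If $(g_j)$ is an $r$-chain from $\Id$ to $\phi$, then $\phi_j:=g_{j-1}^{-1}g_j$ is supported in $D_j^r$, has norm at most $2r$, and $\phi=\phi_1\cdots\phi_m$.
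\end{itemize}
\end{lemma}

\begin{proof}
Let $(g_j)$ and $(g'_j)$ be the chains in (i). If $d(x,D_j)>r+r'$, then $g'_j(x)=g'_{j-1}(x)$, and this point is outside $D_j^r$. Hence $g_jg_j'(x)=g_{j-1}g'_{j-1}(x)$. The rest is immediate.
\end{proof}

The next statement is the classical consequence of Smale's theorem \cite{Smale} and Moser's argument \cite{Moser}.

\begin{prop}\label{prop:smale}
An area-preserving diffeomorphism with compact support in an open disk $W$ belongs to $\Ham(W)$.
\end{prop}

Finally, the only property of $\theta$ that we need is that $\Ker(\theta)$ is the $C^0$-closure of $\Ham(\Sigma)$ in $\Homeo(\Sigma)$. This well-known fact (see \cite[Section 2.3]{CHMSS}) comes from the smoothing of area-preserving homeomorphisms \cite{Oh,Sikorav}. It is used only for Theorem \ref{thm:homeo}.

\section{From diffeomorphisms to homeomorphisms}\label{sec:homeo}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
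Apply Theorem \ref{thm:diffeo} to the interiors of the $D_j$ and take partial products. We get a constant $K$ such that every small $g\in\Ham(\Sigma)$ is the end of a $K\nm{g}$-chain of area-preserving maps starting at $\Id$. We give $\Homeo(\Sigma)$ the complete metric $\bar d(g,h)=\max d(g,h)+\max d(g^{-1},h^{-1})$, and we compare chains term by term.

Let $\phi\in\Ker(\theta)$ be small and different from $\Id$. Put $r_0=\phi$ and $\delta_0=\nm{\phi}$. For $n=1,2,\dots$ we choose first a number $0<\delta_n\le\delta_{n-1}/2$, specified below, and then $g_n\in\Ham(\Sigma)$ so close to $r_{n-1}$ that
$$r_n:=g_n^{-1}r_{n-1}\quad(n\text{ odd}),\qquad r_n:=r_{n-1}g_n^{-1}\quad(n\text{ even})$$
has norm at most $\delta_n$. This is possible because $r_{n-1}\in\Ker(\theta)$. Since $\nm{g_n}\le2\delta_{n-1}$, there is an area-preserving $2K\delta_{n-1}$-chain $\Gamma_n$ from $\Id$ to $g_n$. Set
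$$\Pi_n=\Gamma_1\Gamma_3\cdots\Gamma_n\quad(n\text{ odd}),\qquad \Pi_n=\Gamma_n\cdots\Gamma_4\Gamma_2\quad(n\text{ even}).$$
By Lemma \ref{lem:chains}(i), these are $4K\delta_0$-chains.

When we choose $\delta_n$, for $n\ge2$, the chain $\Pi_{n-1}$ is already known, and $\Pi_{n+1}$ will be its product with a $2K\delta_n$-chain. By continuity of the group operations, we can therefore take $\delta_n$ so small that $\bar d(\Pi_{n+1},\Pi_{n-1})\le2^{-n}$, whatever the later choices are. Then $\Pi_{2n-1}$ and $\Pi_{2n}$ converge to $4K\delta_0$-chains $\Pi$ and $\Pi'$ of area-preserving homeomorphisms. As
$$\phi=g_1g_3\cdots g_{2n-1}\,r_{2n}\,g_{2n}\cdots g_4g_2\qquad\text{and}\qquad r_{2n}\to\Id,$$
the product $\Pi\,\Pi'$ is an $8K\delta_0$-chain from $\Id$ to $\phi$. For small $\delta_0$ we have $D_j^{8K\delta_0}\subset W_j$, and Lemma \ref{lem:chains}(ii) gives the factors.
\end{proof}

\section{Proof of the $C^0$-fragmentation property}\label{sec:frag}

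\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
Let $\eps=\nm{\phi}>0$ be small and put $f_0=\Id$. Suppose that $f_{j-1}$ has been constructed, with norm at most $C\eps$. Apply Lemma \ref{lem:ext} to the disk $D_j$ and to $g=f_{j-1}^{-1}\phi$, call the resulting diffeomorphism $c_j$, and set $f_j=f_{j-1}c_j$. There are only $m$ steps, so for a single constant $C$ the sequence $(f_j)$ is a $C\eps$-chain, and
\begin{itemize}
\item $f_j=\phi$ on $D_j$, by (a);
\item $f_j(x)=\phi(x)$ whenever $f_{j-1}=\phi$ on $B(x,C\eps)$, by (b).
\end{itemize}
Let $\lambda$ be a Lebesgue number of the covering by the interiors of the $D_j$. Every ball $B(x,\lambda)$ lies in some $D_i$, so $f_i=\phi$ on it. Then $f_{i+k}=\phi$ on $B(x,\lambda-kC\eps)$, by induction on $k$. Hence $f_m=\phi$ as soon as $mC\eps<\lambda$.

Lemma \ref{lem:area} now gives a $C\eps$-chain $(\psi_j)$ of area-preserving diffeomorphisms from $\Id$ to $\phi$. By Lemma \ref{lem:chains}(ii), the maps $\phi_j=\psi_{j-1}^{-1}\psi_j$ have product $\phi$, norm at most $2C\eps$, and support in the compact set $D_j^{C\eps}\subset W_j$. They belong to $\Ham(W_j)$ by Proposition \ref{prop:smale}.
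\end{proof}

\section{Proof of the area correction lemma}\label{sec:area}

\subsection{Preliminaries}

We recall the Poincar\'e lemma and Moser's argument in the form that we need.

\begin{lemma}\label{lem:poincare}
Let $U\subset\Sigma$ be an open disk. There is a linear map $P_U$ which sends each $2$-form $\xi$ with compact support in $U$ and zero integral to a $1$-form with compact support in $U$, such that $dP_U\xi=\xi$. If $\xi$ is supported in a compact set $K\subset U$, then $|P_U\xi|_\infty\le C_K|\xi|_\infty$, where $C_K$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
Identify $U$ with $\R^2$, and fix a smooth function $b$ of integral $1$ supported in $[-1,1]$. For $\xi=q\,dx\wedge dy$, put $Q(x)=\int_\R q(x,y)\,dy$ and
$$P_U\xi=\Big(\int_{-\infty}^xQ(t)\,dt\Big)b(y)\,dy-\Big(\int_{-\infty}^y\big(q(x,t)-Q(x)b(t)\big)\,dt\Big)dx .$$
Then $dP_U\xi=\xi$. If $\xi$ is supported in $[-R,R]^2$ with $R\ge1$, so is $P_U\xi$, and the bound follows from the formula.
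\end{proof}

Let $\mu$ and $\mu+d\sigma$ be area forms. The \emph{Moser flow} of $(\mu,\sigma)$ is the flow $(h^t)_{0\le t\le1}$ of the vector field $X_t$ defined by
$$\iota_{X_t}(\mu+t\,d\sigma)=-\sigma .$$
By Cartan's formula, $(h^t)^*(\mu+t\,d\sigma)$ does not depend on $t$. So the \emph{Moser map} $M(\mu,\sigma):=h^1$ pulls $\mu+d\sigma$ back to $\mu$. Note that $M(\mu,0)=\Id$.

\begin{lemma}\label{lem:moser}
Let $(\mu_j)$ and $(\sigma_j)$ be $r$-adapted sequences such that all the $\mu_j$ and $\mu_j+d\sigma_j$ are area forms. If the Moser flows of the pairs $(\mu_j,\sigma_j)$ have norm at most $r$ at all times, then $(M(\mu_j,\sigma_j))$ is a $2r$-chain.
\end{lemma}

\begin{proof}
If $d(x,D_j)>2r$, the trajectory of $x$ under the $j$-th flow stays outside $D_j^r$. There the $j$-th and $(j-1)$-th vector fields coincide, so it is also the trajectory of $x$ under the $(j-1)$-th flow.
\end{proof}

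\subsection{Proof of Lemma \ref{lem:area}}\label{subsec:area}

Let $(f_j)$ be an $\eps$-chain of diffeomorphisms from $\Id$ to $\phi\in\Ham(\Sigma)$. The forms $f_j^*\omega$ may be arbitrarily far from $\omega$ pointwise. We introduce forms $\nu_j$ which are uniformly $C\eps$-close to $\omega$, and from which $f_j^*\omega$ can be reached by moving area inside balls of radius $2\eps$.

\medskip

\noindent\textbf{Step 1. The intermediate forms.}
Fix a partition of unity $(\rho_j)$, independent of $\phi$, with $\rho_j$ supported in the interior of $D_j$. Put $s_j=\rho_1+\dots+\rho_j$, so that $s_0=0$ and $s_m=1$. Since $\phi^*\omega=\omega$, we have
\begin{equation}\label{eq:nu}
\nu_j:=\phi^*(s_j\omega)+(1-s_j)\,\omega=(1+s_j\circ\phi-s_j)\,\omega .
\end{equation}
Thus $\nu_0=\nu_m=\omega$ and $|\nu_j-\omega|_\infty\le C\eps$. In particular $\nu_j\ge\omega/2$.

The form $\nu_j-\nu_{j-1}=(\rho_j\circ\phi-\rho_j)\,\omega$ has zero integral and, for small $\eps$, is supported in a fixed compact subset of the interior of $D_j$. Lemma \ref{lem:poincare} gives a $1$-form $\eta_j$ supported in $D_j$ with
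$$d\eta_j=(\rho_j\circ\phi-\rho_j)\,\omega,\qquad|\eta_j|_\infty\le C\eps .$$
The sum $\eta=\eta_1+\dots+\eta_m$ is closed, since $d\eta=\nu_m-\nu_0=0$.

\medskip

\noindent\textbf{Step 2. The form $\eta$ is exact.}
This is the only place where we use that $\phi$ is Hamiltonian. Fix finitely many closed $1$-forms with integer periods whose classes span $H^1(\Sigma;\R)$. By Poincar\'e duality, it suffices to show that $\int_\Sigma a\wedge\eta=0$ for each such form $a$.

Let $\ell(x)$ be the integral of $a$ along the shortest geodesic from $x$ to $\phi(x)$, so that $|\ell|_\infty\le C\eps<1$. Write $a=du_j$ on $W_j$. On the support of $\rho_j\circ\phi$ we have $u_j\circ\phi-u_j=\ell$. By Stokes' theorem and the invariance of $\omega$ under $\phi$,
$$\int_\Sigma a\wedge\eta_j=\int_\Sigma u_j\,(\rho_j-\rho_j\circ\phi)\,\omega=\int_\Sigma(\rho_j\circ\phi)(u_j\circ\phi-u_j)\,\omega=\int_\Sigma(\rho_j\circ\phi)\,\ell\,\omega .$$
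Summing over $j$ gives $\int_\Sigma a\wedge\eta=\int_\Sigma\ell\,\omega$.

Now let $(\phi^t)$ be a Hamiltonian isotopy from $\Id$ to $\phi$, generated by a vector field $Y_t$ with $\iota_{Y_t}\omega=dH_t$. Let $\ell'(x)$ be the integral of $a$ along the path $t\mapsto\phi^t(x)$. Then
$$\int_\Sigma\ell'\,\omega=\int_0^1\!\!\int_\Sigma a(Y_t)\,\omega\,dt=\int_0^1\!\!\int_\Sigma a\wedge dH_t\,dt=0 .$$
The function $\ell-\ell'$ is continuous and its values are periods of $a$, so it is a constant integer. This integer is the mean value of $\ell$, and $|\ell|_\infty<1$, so it is zero. Hence $\int_\Sigma\ell\,\omega=0$, and $\eta$ is exact.

\medskip

\noindent\textbf{Step 3. From $\omega$ to $\nu_j$.}
Write $\eta=dS$, where $S$ vanishes at some point. Then $|S|_\infty\le C\eps$. The $1$-forms
$$\tau_j=\sum_{i=1}^j\big(\eta_i-d(\rho_iS)\big)$$
form a $0$-adapted sequence, and they satisfy
$$\omega+d\tau_j=\nu_j,\qquad|\tau_j|_\infty\le C\eps,\qquad\tau_0=\tau_m=0 .$$
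As $\omega+t\,d\tau_j\ge\omega/2$ for $0\le t\le1$, the Moser flow of $(\omega,\tau_j)$ has speed at most $C\eps$. By Lemma \ref{lem:moser}, the maps $h_{j,0}:=M(\omega,\tau_j)$ form a $C\eps$-chain from $\Id$ to $\Id$, and $h_{j,0}^*\nu_j=\omega$.

\medskip

\noindent\textbf{Step 4. From $\nu_j$ to $f_j^*\omega$.}
Let $Z\subset\Sigma$ be a maximal set of points at mutual distances at least $\eps$. The balls $B(p,\eps)$, $p\in Z$, cover $\Sigma$. Let $(\chi_p)$ be a partition of unity subordinate to them.

The balls $B_p:=B(p,2\eps)$ are disks. If $B_q$ meets $B_p$, then $B(q,\eps/2)\subset B(p,5\eps)$, and the balls $B(q,\eps/2)$ are pairwise disjoint. Comparing areas, we see that each $B_p$ meets fewer than $N$ of the others, where $N$ does not depend on $\eps$. So we can color the points of $Z$, one after the other, with colors $1,\dots,N$ in such a way that balls $B_p$ of the same color are disjoint.

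We split the two area forms as $\nu_j=\sum_p\alpha_{j,p}$ and $f_j^*\omega=\sum_p\beta_{j,p}$, where
\begin{equation}\label{eq:split}
\alpha_{j,p}=\phi^*(s_j\chi_p\omega)+(1-s_j)\chi_p\omega,\qquad\beta_{j,p}=f_j^*(\chi_p\omega).
\end{equation}
Both forms in \eqref{eq:split} are nonnegative, have compact support in $B_p$, and have integral $\int_\Sigma\chi_p\omega$. They are equal when $j=0$ and when $j=m$. Moreover, if $B_p$ does not meet $D_j^\eps$, then $\alpha_{j,p}=\alpha_{j-1,p}$ and $\beta_{j,p}=\beta_{j-1,p}$.

We replace $\alpha_{j,p}$ by $\beta_{j,p}$ one color at a time. To keep the total form positive, we go through the colors twice and replace one half each time. For $1\le k\le N$ put
$$\sigma_{j,k}=\sigma_{j,N+k}=\frac12\sum_{p\text{ of color }k}P_{B_p}(\beta_{j,p}-\alpha_{j,p}),$$
and for $0\le k\le 2N$ put $\mu_{j,k}=\nu_j+d\sigma_{j,1}+\dots+d\sigma_{j,k}$. Then $\mu_{j,0}=\nu_j$ and $\mu_{j,2N}=f_j^*\omega$. In general
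$$\mu_{j,k}=\sum_p\big((1-t_p)\alpha_{j,p}+t_p\beta_{j,p}\big),$$
with all $t_p\in\{0,\frac12\}$ if $k\le N$, and all $t_p\in\{\frac12,1\}$ if $k\ge N$. So $\mu_{j,k}\ge\frac12\nu_j$ in the first case and $\mu_{j,k}\ge\frac12f_j^*\omega$ in the second, and $\mu_{j,k}$ is always an area form. We may therefore define
$$h_{j,k}=M(\mu_{j,k-1},\sigma_{j,k}),\qquad1\le k\le2N,$$
and we have $h_{j,k}^*\mu_{j,k}=\mu_{j,k-1}$.

The Moser flow that defines $h_{j,k}$ is supported in a union of disjoint balls $B_p$, so it has norm at most $4\eps$ at all times. No estimate on $\sigma_{j,k}$ is needed for this. A ball $B_p$ that meets $D_j^\eps$ lies in $D_j^{5\eps}$, so for fixed $k$ the sequences $(\sigma_{j,k})_j$ and $(\mu_{j,k})_j$ are $5\eps$-adapted. Also $\sigma_{0,k}=\sigma_{m,k}=0$. By Lemma \ref{lem:moser}, $(h_{j,k})_j$ is a $10\eps$-chain from $\Id$ to $\Id$.

\medskip

\noindent\textbf{Conclusion.}
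By Lemma \ref{lem:chains}(i), the diffeomorphisms
$$\psi_j=f_j\circ h_{j,2N}\circ\cdots\circ h_{j,1}\circ h_{j,0}$$
form a $C\eps$-chain from $\Id$ to $\phi$. They preserve the area, because
$$\psi_j^*\omega=h_{j,0}^*h_{j,1}^*\cdots h_{j,2N}^*\,\mu_{j,2N}=h_{j,0}^*\nu_j=\omega .$$
This proves Lemma \ref{lem:area}.\qed

\section{Proof of the extension lemma}\label{sec:ext}

We use the smooth Schoenflies theorem in the following form.

\begin{prop}\label{prop:schoenflies}
Let $R\subset\R^2$ be a closed rectangle, and let $F$ be a smooth embedding of a neighborhood of $\partial R$ into $\R^2$ which sends the outer side of $\partial R$ to the outer side of the Jordan curve $F(\partial R)$. Then there is a smooth embedding of $R$ onto the closed region bounded by $F(\partial R)$ which agrees with $F$ near $\partial R$.
\end{prop}

The corners play no role here. Take a smooth circle just inside $\partial R$. Its image bounds a smooth disk, every diffeomorphism of a circle extends to the disk, and by uniqueness of collars the extension can be made to agree with $F$ near the circle; see \cite[Chapters 8 and 9]{Hirsch}.

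\begin{proof}[Proof of Lemma \ref{lem:ext}]
Fix a tubular neighborhood $\R/\Z\times[-1,1]$ of $\partial D$ in which $D$ is given by $y\le0$. On it, the flat distance is comparable to $d$. Multiply both coordinates by $10n$, where $n=\lfloor c/\eps\rfloor\ge2$ and $c>0$ is a small constant. In the new coordinates, $x\in\R/10n\Z$, the map $g$ moves each point of $\{|y|\le5\}$ by a flat distance less than $1$, and a flat distance $1$ corresponds to a distance at most $C\eps$ in $\Sigma$. For $k\in\Z/n\Z$ set
$$I_k=\{10k\}\times[0,4],\qquad R_k=[10k,10k+10]\times[0,4].$$
The union $L$ of the boundaries $\partial R_k$ is a ladder, with rails $\{y=0\}$ and $\{y=4\}$ and with rungs $I_k$. We define the new map on the rungs, then near $L$, and then on the rectangles.

\medskip

\noindent\textbf{Step 1. The rungs.}
The arc $t\mapsto g(10k,t)$ is below height $2$ for $0\le t\le1$, and above height $2$ at $t=3$. Follow it from $t=0$ until it first reaches height $2$. Then go straight to $(10k,3)$, go straight up to $(10k,4)$, and round the two corners. After reparametrization, we get a smooth embedded arc
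$$\gamma_k:[0,4]\to(10k-1,10k+1)\times(-1,4],$$
with $\gamma_k(t)=g(10k,t)$ for $t\le1/2$ and $\gamma_k(t)=(10k,t)$ for $t\ge7/2$. It meets $\{y=4\}$ only at $t=4$. It meets $g(\{y=0\})$ only at $t=0$, because $g$ is injective and $g(\{y=0\})$ lies below height $1$. The arcs $\gamma_k$ are pairwise disjoint. When $g=\Id$ near $I_k$, we take $\gamma_k(t)=(10k,t)$.

\medskip

\noindent\textbf{Step 2. A neighborhood of the ladder.}
Let $v_k(t)$ be the vector $\gamma_k'(t)$ turned clockwise by a right angle, and put $G_k(10k+s,t)=\gamma_k(t)+s\,v_k(t)$. Note that $G_k=\Id$ for $t\ge7/2$. Fix a smooth function $\kappa:\R\to[0,1]$ equal to $1$ for $y\le1/4$ and to $0$ for $y\ge1/2$. We define $F$ near $L$ by
$$F=g\ \text{ near }\{y=0\},\qquad F=\kappa(y)\,g+(1-\kappa(y))\,G_k\ \text{ near }I_k,\qquad F=\Id\ \text{ near }\{y=4\}.$$
These formulas agree on the overlaps. Along $I_k$ we have $F=\gamma_k$, hence $\partial_yF=\gamma_k'$, and $\partial_xF=\kappa\,\partial_xg+(1-\kappa)v_k$. Since $g$ preserves the orientation, this is a convex combination of vectors $w$ with $\det(w,\gamma_k')>0$. So $F$ is a local diffeomorphism at every point of $L$. It is injective on $L$ by Step 1, and therefore it embeds a neighborhood of $L$.

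\medskip

\noindent\textbf{Step 3. The rectangles.}
The curve $F(\partial R_k)$ lies in the box $Q_k=[10k-1,10k+11]\times[-1,4]$, which we view in $\R^2$. The points just above the top side of $R_k$ are fixed by $F$ and lie outside $Q_k$. So $F$ sends the outer side of $\partial R_k$ to the outer side of $F(\partial R_k)$. Proposition \ref{prop:schoenflies} gives an embedding $F_k:R_k\to Q_k$ that agrees with $F$ near $\partial R_k$. When $g=\Id$ near $R_k$, we have $F=\Id$ near $\partial R_k$, and we take $F_k=\Id$.

Let $f$ be equal to $g$ on $D$, to $F_k$ on $R_k$, and to $\Id$ elsewhere. It coincides with $F$ near $L$, so it is a local diffeomorphism of $\Sigma$, hence a covering map. The boxes $Q_k$ have flat diameter $13$, so $\nm{f}\le C\eps$. Thus $f$ has degree one, and it is a diffeomorphism. Property (a) holds by construction. Property (b) is clear outside the rectangles. For a point $z\in R_k$ it follows from the choice of $F_k$, because $B(z,C\eps)$ contains a neighborhood of $R_k$.
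\end{proof}

\end{document}
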